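# Presentations for all ideals of the partition monoid, and the number of relations they need

Claude

*Autonomous unpublished manuscript*

**Abstract.** East gave presentations for the partition monoid $\mathcal P_n$ and for its largest proper ideal. We give a presentation for every other proper ideal, on a generating set of minimum size, with three families of relations of length at most three. We also determine the relational depth of every proper ideal. For the largest proper ideal we find the minimum number of defining relations to within three. For $\mathcal P_n$ with $n\ge4$, we show that exactly eight relations are needed beyond those of the symmetric group.

## 1. Introduction

Let $n\ge2$. The proper ideals of the partition monoid $\mathcal P_n$ are
$$I_r=\{z\in\mathcal P_n:\operatorname{rank}z\le r\},\qquad 0\le r\le n-1,$$
where the rank is the number of transversal blocks. In particular $I_{n-1}=\mathcal P_n\setminus S_n$.

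Write $z^*$ for the reflection of $z$ that exchanges its two rows. A *projection* is an element $p=p^2=p^*$. Let $P$ be the set of projections of rank $r$. Call $p,q\in P$ *friends* if $pq$ has rank $r$. Put $N=|P|$, and let $E$ be the number of ordered pairs of friends, including the pairs $(p,p)$.

The *value* $\bar w$ of a word $w$ is the partition it represents. The rank of a word or relation is the rank of its value.

### Known results

The projections of rank $n-1$ are the elements $e_i$, with singleton blocks $\{i\},\{i'\}$, and $t_{ij}=t_{ji}$, with block $\{i,j,i',j'\}$. All their other blocks have the form $\{k,k'\}$. We use the two main theorems of [6], first proved in [5] and [4]. The second goes back to Halverson and Ram [10].

**Theorem E1 (East).** *The semigroup $I_{n-1}$ is presented by the generators $e_i,t_{ij}$ and the following relations, in which the indices are distinct except possibly in (R4):*

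- (R1) $e_i^2=e_i$; (R2) $e_ie_j=e_je_i$; (R3) $t_{ij}^2=t_{ij}$; (R4) $t_{ij}t_{kl}=t_{kl}t_{ij}$;
- (R5) $t_{ij}t_{jk}=t_{jk}t_{ki}$; (R6) $t_{ij}e_k=e_kt_{ij}$; (R7) $t_{ij}e_it_{ij}=t_{ij}$; (R8) $e_it_{ij}e_i=e_i$;
- (R9) $e_kt_{ki}e_it_{ij}e_jt_{jk}e_k=e_kt_{kj}e_jt_{ji}e_it_{ik}e_k$;
- (R10) $e_kt_{ki}e_it_{ij}e_jt_{jl}e_lt_{lk}e_k=e_kt_{kl}e_lt_{li}e_it_{ij}e_jt_{jk}e_k$.

**Theorem E2 (East).** *The monoid $\mathcal P_n$ is presented by the generators $s_i=(i\ \,i{+}1)$, $e=e_1$ and $t=t_{12}$, the Coxeter relations for $S_n$, and:*

- (R14) $e^2=e=ete$; (R15) $t^2=t=tet=ts_1=s_1t$;
- (R16) $es_i=s_ie$ for $i\ge2$; (R17) $ts_i=s_it$ for $i\ge3$;
- (R18) $s_1es_1e=es_1es_1=es_1e$;
- (R19)–(R21) $t$ commutes with $s_2ts_2$, with $(s_2s_3s_1s_2)t(s_2s_3s_1s_2)$, and with $s_2s_1es_1s_2$.

The first presentation has about $9n^4/8$ relations. The second has $2n+6$ relations beyond those of $S_n$, or 15 if (R16) and (R17) are each imposed for only two generators of the relevant group.

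East and Gray [7] proved that $P$ is a generating set of minimum size for $I_r$. I know of no earlier presentation of $I_r$ for general $r$, other than those available for any finite semigroup.

For the full transformation, partial transformation and symmetric inverse monoids, two optimisation problems have been solved. Aird, Mitchell and Whyte [1] found the least number of relations needed beyond those of $S_n$. Ruškuc and Yayi [12] found the *relational depth* of each ideal, which measures how low in rank the defining relations must go. The main theorems of these two papers do not cover $\mathcal P_n$.

### New results

**Theorem A.** *For $0\le r\le n-2$, the semigroup $I_r$ is presented, via $x_p\mapsto p$, by the generators $x_p$ $(p\in P)$ and the relations*
$$\begin{aligned}
&\text{(A1)}&x_p^2&=x_p,\\
&\text{(A2)}&x_px_q&=x_qx_p&&\text{whenever }pq=qp,\\
&\text{(A3)}&x_px_sx_q&=x_px_q&&\text{whenever }psq=pq.
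\end{aligned}$$

Let $\mu(I_r)$ be the least number of relations in a semigroup presentation of $I_r$, on any generating set. For a finite group $G$, let $\operatorname{def}G\ge0$ be the minimum of the number of relators minus the number of generators, over all finite group presentations of $G$.

**Theorem B.** *Let $0\le r\le n-1$.*

1. *The largest $k$ such that $I_r$ has a presentation with all relations of rank at least $k$ is $\max(0,2r-n)$. Thus its relational depth is $r-\max(0,2r-n)+1$.*
2. *We have*
$$\tbinom N2<\tfrac12(N^2+E)-N+1+\operatorname{def}S_r\le\mu(I_r)\le\tfrac52N^2 .$$

**Theorem C.** *Put $L_n=3\binom{n+2}4+n(n-1)+1$. For $n\ge5$,*
$$L_n+1\le\mu(\mathcal P_n\setminus S_n)\le L_n+4 .$$
*More precisely, let $n\ge4$. Then $\mu(I_{n-1})\ge L_n+\operatorname{def}S_{n-1}$. If $S_{n-1}$ has a group presentation with $k<\binom{n-1}2$ generators and $k+\delta$ relators, then $I_{n-1}$ has a presentation on East's generators with $L_n+\delta$ relations.*

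Here $L_n\sim n^4/8$. The remaining gap of three, which we do not close, comes only from presentations of symmetric groups.

**Theorem D.** *Let $n\ge4$. Put $s=(1\,2)$, $h=(3\,4)$, $c=(2\,3\cdots n)$ and $d=(1\,2)(3\,4\cdots n)$, and write $x^g=g^{-1}xg$. Then $\mathcal P_n$ is presented by any monoid presentation of $S_n$, two further generators $e,t$, and the eight relations*
$$\begin{aligned}
&\text{(D1)}\ \ e^h=e^2, &&\text{(D2)}\ \ (e^3)^c=e\,t^3e,\\
&\text{(D3)}\ \ t^h=t^2, &&\text{(D4)}\ \ (t^3)^d=t\,e\,s\,t,\\
&\text{(D5)}\ \ e\,e^s=e^se, &&\text{(D6)}\ \ t\,t^{(2\,3)}=t^{(2\,3)}t,\\
&\text{(D7)}\ \ t\,t^{(1\,3)(2\,4)}=t^{(1\,3)(2\,4)}t,\quad &&\text{(D8)}\ \ t\,e^{(1\,3)}=e^{(1\,3)}t .
\end{aligned}$$
*Every monoid presentation of $\mathcal P_n$, on any generating set, has at least eight relations of rank less than $n$.*

## 2. Projections and frames

We compose partitions with different numbers of upper and lower points in the usual way. We have $(yz)^*=z^*y^*$ and $zz^*z=z$, and the rank of a product is at most the rank of each factor.

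### Projections

A projection amounts to a set partition of $[n]=\{1,\dots,n\}$ in which each block $B$ is either *live* (giving a transversal $B\cup B'$) or *dead* (giving two blocks $B$ and $B'$).

Write $w\le p$ if $pw=w$. This holds exactly when $p$ refines $w$ and every dead block of $p$ is a dead block of $w$. The projection $\tau(z)=zz^*$ has the same rank as $z$, and $pz=z$ if and only if $\tau(z)\le p$.

A *cover* of $w$ is obtained by making one dead block live, or by splitting one live block into two live blocks. Either operation raises the rank by one.

If $w<p$, then some cover of $w$ is at most $p$. Indeed, a block of $w$ on which the two differ is a union of live blocks of $p$, and we can revive or split it accordingly. So $w$ and $p$ are joined by a chain of covers.

We also have
$$pq=qp=w\qquad\text{for distinct covers $p,q$ of $w$.}\tag{1}$$
This is clear if $p$ and $q$ alter different blocks. Otherwise they split the same live block in two different ways, and the join of the two splittings is the whole block.

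For projections $p,q$, define a bipartite multigraph $G(p,q)$. Its upper vertices are the blocks of $p$ and its lower vertices are the blocks of $q$. Each point of $[n]$ is an edge joining the two blocks containing it. Call a component *transversal* if it has live vertices on both sides. Then $\operatorname{rank}(pq)$ is the number of transversal components.

### Frames

A *frame* is a partition $a$ of rank $r$ with $r$ upper and $n$ lower points. Equivalently, it is a projection $p_a=a^*a\in P$ whose live blocks are labelled $A_1,\dots,A_r$. We have $aa^*=1$, and the frames of $p_a$ are the $ga$ with $g\in S_r$. Every element of rank $r$ in $\mathcal P_n$ equals $a^*b$ for some frames $a,b$.

Put
$$\langle a,b\rangle=ab^*\in\mathcal P_r,\qquad\text{so that}\qquad p_ap_b=a^*\langle a,b\rangle b .$$
The partition $\langle a,b\rangle$ records which labelled vertices of $G(a,b):=G(p_a,p_b)$ lie in a common component.

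The map $\alpha\mapsto a^*\alpha b$ on $\mathcal P_r$ is injective and preserves rank. Hence $p_a,p_b$ are friends exactly when $\langle a,b\rangle\in S_r$, and in that case $p_ap_bp_a=p_a$. A word in the $x_p$ has rank $r$ exactly when consecutive letters are friends.

Write $a\sim b$ if $\langle a,b\rangle=1$. Let $\Gamma$ be the simplicial complex whose simplices are the sets of pairwise $\sim$-related frames.

**Lemma 1.** *The complex $\Gamma$ is connected for $r\le n-1$, and simply connected for $r\le n-2$.*

*Proof.* For $r=0$ it is a simplex, so let $r\ge1$. Write $a\preceq b$ if $a$ refines $b$ and $A_i\subseteq B_i$ for all $i$. This implies $a\sim b$.

If $a\sim b$, the components of $G(a,b)$ define a frame $c$ with $a,b\preceq c$. So the edge $ab$ is homotopic to the walk $a,c,b$.

Let $a^\circ\preceq a$ be obtained by cutting the dead blocks of $a$ into singletons. If $a\preceq c$, then $a^\circ\preceq a\preceq c$ and $a^\circ\preceq c^\circ\preceq c$. So the edge $ac$ is homotopic to the walk $a,a^\circ,c^\circ,c$.

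Let $Q$ be the poset of all the $a^\circ$. Every frame is $\sim$-related to an element of $Q$. By the above, every loop based in $Q$ is homotopic to a loop in the order complex of $Q$, which is a subcomplex of $\Gamma$.

Now $Q$ consists of the $r$-tuples of disjoint nonempty subsets of $[n]$, ordered by inclusion. This is the face poset of the complex $\operatorname{Hom}(K_r,K_n)$. By Babson and Kozlov [2], that complex is homotopy equivalent to a wedge of $(n-r)$-spheres. ∎

## 3. Proof of Theorem A

Consider a semigroup $\Sigma$ generated by the $x_p$, with a homomorphism $\phi:\Sigma\to I_r$ sending $x_p$ to $p$. We shall often use the following property.

> **(T)** Any two words of rank $r$ with the same value are equal in $\Sigma$.

In this section $r\le n-2$ and $\Sigma$ is defined by (A1)–(A3). Write $x_a$ for $x_{p_a}$.

### 3.1. Words of rank $r$

The next lemma is closely related to a theorem of East, Gray, Muhammed and Ruškuc [8]. They show that the rank-$r$ maximal subgroups of the free projection-generated semigroup over $\mathcal P_n$ are $S_r$ for $r\le n-2$. That semigroup has generators of all ranks, and we argue directly.

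**Lemma 2.** *The semigroup $\Sigma$ satisfies (T).*

*Proof.* A walk $a_0\sim\dots\sim a_k$ gives a word $x_{a_0}\cdots x_{a_k}$ of value $a_0^*a_k$. Conversely, a word of rank $r$ with value $z$ begins with $x_{\tau(z)}$. Choosing the labels successively, we obtain it from a walk starting at any prescribed frame $a_0$ of $\tau(z)$. This walk ends at $a_0z$.

So two words with value $z$ come from walks with the same endpoints. By Lemma 1, the walks differ by a sequence of moves $(a,a)\leftrightarrow(a)$ and $(a,c,b)\leftrightarrow(a,b)$, where $\{a,b,c\}$ is a simplex. These moves are instances of (A1) and (A3). ∎

Since $\Gamma$ is connected, every element of rank $r$ now has exactly one preimage in $\Sigma$. This proves the theorem for $r=0$, so assume $r\ge1$.

Write $(a|b)$ for the preimage of $a^*b$. Then $(a|b)(b|c)=(a|c)$ and $(a|a)=x_a$.

Call a frame or a member of $P$ *small* if $r+2,\dots,n$ are dead singletons. The partitions in which these points are singletons in both rows form a copy of $\mathcal P_{r+1}$. The small projections are its elements $e_i,t_{ij}$. Let $\Sigma'$ be the subsemigroup generated by the $x_p$ with $p$ small.

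**Lemma 3.** *The map $\phi$ sends $\Sigma'$ isomorphically onto this copy of $\mathcal P_{r+1}\setminus S_{r+1}$. In particular, $(a|b)\in\Sigma'$ for small frames $a,b$.*

*Proof.* By Theorem E1 it suffices to check (R1)–(R10) in $\Sigma'$. Relations (R1), (R3) and (R7)–(R10) have rank $r$, so they hold by (T). Relations (R2), (R4) and (R6) are instances of (A2). Finally, (A3), (A2) and (A3) in turn give
$$t_{ij}t_{jk}=t_{ij}t_{ki}t_{jk}=t_{jk}t_{ij}t_{ki}=t_{jk}t_{ki},$$
which is (R5). ∎

### 3.2. A local submonoid

Fix a small frame $o$. Let $M=x_o\Sigma x_o$, a monoid with identity $x_o$, and put
$$[a,b]=(o|a)(b|o)\in M .$$
These elements generate $M$, because
$$x_ox_{a_1}\cdots x_{a_k}x_o=[o,a_1][a_1,a_2]\cdots[a_k,o].$$
Our aim is to show that they all lie in $\Sigma'$.

By (T), $[a,b]=x_o$ when $a\sim b$. Also $[a,c][c,b]=(o|a)\,x_ax_cx_b\,(b|o)$, so (A3) gives
$$\langle a,c\rangle\langle c,b\rangle=\langle a,b\rangle\quad\Longrightarrow\quad[a,c][c,b]=[a,b].\tag{2}$$

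Consequently $[a,b]$ is unchanged when one frame is replaced by a $\sim$-related one, provided $\langle a,b\rangle$ is unchanged. So the following operations on $G(a,b)$ preserve both $\langle a,b\rangle$ and $[a,b]$.

- **(M1)** Merge a dead vertex into another vertex on the same side of the same component.
- **(M2)** Take an edge on a cycle, where two parallel edges count as a cycle, and make it *spare*. A spare edge is a component consisting of one edge with two dead ends.

Operation (M2) is done in two steps: make the point a dead singleton of $a$, then make it a dead singleton of $b$.

Apply (M1) as long as possible, and then (M2) as long as possible. We obtain a *reduced* pair. This means that the graph is a forest, and each side of each component consists either of live vertices only or of a single dead vertex.

For a reduced pair with $\langle a,b\rangle=\alpha$, the non-spare components correspond to the blocks $B$ of $\alpha$. A transversal block gives a tree on $B$, with $|B|-1$ edges. Any other block gives a star with a dead centre and $|B|$ edges. So there are $2r-\operatorname{rank}\alpha$ non-spare edges. This count is purely combinatorial, and shows for every $r$ that
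$$\operatorname{rank}(pq)\ge2r-n\qquad(p,q\in P).\tag{3}$$

**Lemma 4.** *If $\langle a,b\rangle$ has rank at least $r-1$, then $[a,b]\in\Sigma'$.*

*Proof.* If $\langle a,b\rangle=g\in S_r$, then $[a,b]=(o|go)\in\Sigma'$.

Otherwise we may assume that the pair is reduced, with $r+1$ non-spare edges. Since $n\ge r+2$, there is a spare edge.

Given a spare edge $x$ and a non-spare edge $y$, use (M2) backwards to insert $x$ parallel to $y$. Then use (M2) to make $y$ spare. This exchanges the roles of the points $x$ and $y$. After suitable exchanges the spare edges are $r+2,\dots,n$. Both frames are then small, and Lemma 3 applies. ∎

**Lemma 5.** *Every $[a,b]$ lies in $\Sigma'$.*

*Proof.* We use downward induction on $k=\operatorname{rank}\alpha$, where $\alpha=\langle a,b\rangle$. By Lemma 4 we may assume $k\le r-2$. We may also assume that the pair is reduced.

First we choose a projection $w$ covered by $p_a$.

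- Suppose some component has at least two live upper vertices. Then two of them, $A_i$ and $A_j$, have a common neighbour. Merge them to obtain $w=a^*t_{ij}a$. Here $t_{ij}\alpha=\alpha$.
- Otherwise, since $k<r$, some $\{i\}$ is a block of $\alpha$. Make $A_i$ dead to obtain $w=a^*e_ia$. Here $e_i\alpha=\alpha$.

In both cases $wp_b=p_ap_b$. The graph $G(w,p_b)$ is a forest once parallel edges are identified, and every vertex in its $k$ transversal components is live.

Next we choose a cover of $w$. Since $p_b$ has $r>k$ live blocks, one of the following occurs in $G(w,p_b)$.

- Some component has a live lower vertex but no live upper vertex. Make an upper vertex of that component live.
- Some transversal component has at least two lower vertices. Then it has an upper vertex $W$ with at least two different neighbours. Let $B$ be one of them, and split $W$ into $W\cap B$ and $W\setminus B$. The component falls into two transversal components.

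Either way we obtain a cover $p_c$ of $w$ with $\operatorname{rank}(p_cp_b)=k+1$. In particular $p_c\ne p_a$. By (1), $p_ap_c=w$, and so $p_ap_cp_b=p_ap_b$.

Now (2) gives $[a,b]=[a,c][c,b]$. The two factors have ranks $r-1$ and $k+1$, so both lie in $\Sigma'$. ∎

Thus $M\subseteq\Sigma'$, and $\phi$ is injective on $M$. An element $y\in x_a\Sigma x_b$ can be recovered from $(o|a)\,y\,(b|o)\in M$. Therefore
$$\phi\text{ is injective on }x_p\Sigma x_q\text{ for all }p,q\in P.\tag{4}$$

### 3.3. Changing the first and last letters

**Lemma 6.** *Let $w$ be a projection of rank at most $r$. The graph on $P_w=\{p\in P:p\ge w\}$ in which commuting projections are adjacent is nonempty and connected.*

*Proof.* We use downward induction on $\operatorname{rank}w$. If this rank is $r$, then $P_w=\{w\}$.

Otherwise $w$ has a dead block $D$, or a point $x$ in a live block of size at least two. Let $w^+$ be the cover obtained by reviving $D$, or by splitting off $\{x\}$, respectively. By induction, the subset $P_{w^+}$ of $P_w$ is nonempty and connected.

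Take $p\in P_w\setminus P_{w^+}$, and choose $u\ge w$ covered by $p$. Then $u\not\ge w^+$. So $D$ is still a dead block of $u$, or $x$ still lies in a live non-singleton block of $u$, respectively. The same operation applied to $u$ gives a cover $u^+\in P_{w^+}$. By (1), it commutes with $p$. ∎

Let $y\in\Sigma$ and $z=\phi(y)$. We claim that $x_py=y$ for every $p\in P_{\tau(z)}$, that is, for every $p\in P$ with $pz=z$.

The claim holds for the first letter of a word representing $y$. Suppose it holds for $p$, and let $p'\in P_{\tau(z)}$ commute with $p$. Let $x_q$ be the last letter of the word. Then $y$ and $x_px_{p'}y$ lie in $x_p\Sigma x_q$ and have the same image. By (4) and (A2),
$$y=x_px_{p'}y=x_{p'}x_py=x_{p'}y .$$
Lemma 6 now proves the claim. Symmetrically, $yx_q=y$ whenever $zq=z$.

So all preimages of $z$ lie in one set $x_p\Sigma x_q$. By (4), $\phi$ is injective.

Finally, any $z\in I_r$ satisfies $z=p_azp_b$ for some frames $a,b$. Thus
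$$z=a^*o\cdot o^*(azb^*)o\cdot o^*b,$$
and the middle factor lies in $\phi(\Sigma')$. So $\phi$ is surjective, and Theorem A is proved. ∎

## 4. Proof of Theorem B

Fix a frame $a_p$ for each $p\in P$. An element of rank $r$ is uniquely of the form $a_p^*ga_q$ with $g\in S_r$. Call $p$ its *source* and $q$ its *target*.

Let $\langle X\mid R\rangle$ be any presentation of $I_r$. In a word whose letters all have rank $r$, a *break of type $(p,q)$* is a pair of consecutive letters such that the first has target $p$, the second has source $q$, and $p,q$ are not friends. The word has rank $r$ exactly when it has no break.

Call such a word a *$(p,q)$-word* if it has exactly one break, of type $(p,q)$. A $(p,q)$-word has the same rank as $pq$. The next argument adapts one in [12, §4].

**Lemma 7.** *If $p,q\in P$ are not friends, then some side of a relation in $R$ is a $(p,q)$-word.*

*Proof.* Consider the set of all words $uv$ with $\bar u=p$ and $\bar v=q$. Every subword of $uv$ meeting both $u$ and $v$ is a $(p,q)$-word. If the lemma fails, relations can be applied only inside $u$ or inside $v$. The set is then closed under applying relations.

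But $pqpq=(pq)(pq)^*(pq)=pq$. So $uvuv$ is derivable from $uv$, although it has more than one break. This is a contradiction. ∎

**Lemma 8.** *The set $R$ contains at least $E-N+1+\operatorname{def}S_r$ relations of rank $r$.*

*Proof.* We build a variant of the Graham–Houghton graph (see [7]). It has vertices $p^+,p^-$ for $p\in P$, and the following labelled arrows:

- an arrow $p^+\to q^-$ labelled $g$, for each letter of value $a_p^*ga_q$ with $g\in S_r$;
- an arrow $p^-\to q^+$ labelled $\langle a_p,a_q\rangle$, for each ordered pair $(p,q)$ of friends.

Words of value $a_p^*ga_q$ correspond to directed paths from $p^+$ to $q^-$ whose labels multiply to $g$. Such paths exist for all $p,q,g$, so the graph is strongly connected.

For each relation of rank $r$, attach a 2-cell along its two paths. Call the resulting complex $K$. The labels define a surjection $\pi_1(K,p^+)\to S_r$.

A derivation between words of rank $r$ uses only relations of rank $r$. Hence directed paths from $p^+$ to $q^-$ with equal labels are homotopic. Appending an arrow shows that the same holds for directed loops at $p^+$.

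The classes of directed loops therefore form a finite submonoid of $\pi_1(K,p^+)$. This is a subgroup, and it maps isomorphically onto $S_r$. In a strongly connected graph, the directed loops generate the fundamental group. So $\pi_1(K)\cong S_r$.

The graph has $2N$ vertices and at least $N+E$ arrows. Collapsing a spanning tree gives a presentation of $S_r$ with at least $E-N+1$ generators and one relator for each relation of rank $r$. ∎

**Part 1.** By (3), all relations in Theorem A have rank at least $\max(0,2r-n)$. For $r=n-1$, those in Theorem E1 have rank at least $n-2$.

Conversely, let $p,q$ be the partial identities on two $r$-subsets with smallest possible intersection. Then $pq$ has rank $\max(0,2r-n)$. For $r\ge1$, Lemma 7 forces a relation of this rank. The case $r=0$ is trivial.

**Part 2, lower bound.** A relation has two sides, so Lemma 7 gives at least $\frac12(N^2-E)$ relations of rank less than $r$. Add the bound of Lemma 8. The strict inequality follows from $E\ge N$.

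**Part 2, upper bound.** Let $F$ be the graph on $P$ joining distinct friends. It is connected by Lemma 1, and words of rank $r$ are walks in $F$, possibly with repeated consecutive vertices.

Impose $x_p^2=x_p$ for all $p$, and $x_px_qx_p=x_p$ for distinct friends $p,q$. These $E$ relations make homotopic walks equal.

The group $\pi_1(F)$ is free of rank $m\le E/2$, and evaluation maps it onto $S_r$. Changing generators in the Coxeter presentation shows that the kernel is normally generated by $m+\binom r2$ loops. Setting these loops equal to their base letter gives (T). Since $\binom r2\le N\le E$, we have used at most $\frac52E$ relations. For $r=0$ we are done.

Next impose the nontrivial instances of (A2), and (R5) for the small projections. Distinct commuting projections are not friends, so these number at most $\frac12(N^2-E)$ and $N^2-E$ respectively. For $r=n-1$ we are done, by Theorem E1.

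For $r\le n-2$, the only remaining use of (A3) in Section 3 was to prove that $[a,b]\in\Sigma'$. By (T),
$$[ga,hb]=(o|go)\,[a,b]\,(ho|o)\qquad(g,h\in S_r).$$
So it suffices, for each of the $N^2-E$ ordered pairs $(p,q)$ of non-friends, to equate $[a_p,a_q]$ with a word of the same value in the small generators. The total is at most $\frac52E+\frac52(N^2-E)=\frac52N^2$. ∎

## 5. Proof of Theorem C

Let $r=n-1$ and $n\ge4$, and write $p$ for $x_p$. The graph $F$ has edges $\{e_i,t_{ij}\}$, so
$$N=\tbinom{n+1}2,\qquad E=N+2n(n-1),\qquad \tfrac12(N^2+E)-N+1=L_n .$$
Theorem B therefore gives $\mu(I_{n-1})\ge L_n+\operatorname{def}S_{n-1}$.

The nontrivial relations (R2), (R4) and (R6) number exactly $\frac12(N^2-E)$, one for each unordered pair of non-friends. We first show that no other relation of rank $n-2$ is needed. In particular, East's family (R5) is redundant for $n\ge4$.

**Lemma 9.** *For $n\ge4$, property (T) together with (R2), (R4) and (R6) defines $I_{n-1}$.*

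*Proof.* By Theorem E1 it suffices to derive (R5). Using (T), identify each partition of rank $n-1$ with its unique preimage.

Let $z_{ij}=e_it_{ij}e_j$. This is the partial permutation that is undefined at $i$, sends $j$ to $i$, and fixes the other points. We have $z_{ij}^*=z_{ji}$.

For an injection $f:[n-1]\to[n]$, viewed as a partial permutation acting on the right, put
$$T(f)=f\,t_{1f,2f}\,f^* .$$
Suppose $f$ misses $h$, and let $l\notin\{h,1f,2f\}$. Then $z_{hl}$ commutes with $t_{1f,2f}$ by (R4) and (R6), and $fz_{hl}z_{lh}=f$. Hence $T(fz_{hl})=T(f)$.

Passing from $f$ to $fz_{hl}$ moves one image to the vacant point. Such moves connect all injections with given values $1f=i$ and $2f=j$, because the transpositions through one fixed point generate a symmetric group. So we may write $T(f)=T(i,j)$.

For distinct $i,j,k$, relations (R4), (R6) and (T) give
$$z_{ik}t_{ij}z_{ki}=e_it_{ij}t_{ik}e_i=z_{ij}t_{ik}z_{ji}.$$
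Choose $f$ missing $i$, with $1f=k$ and $2f=j$. The displayed identity gives $T(fz_{ik})=T(fz_{ij})$. That is,
$$T(i,j)=T(k,i)\qquad\text{for all distinct }i,j,k.$$
Using a fourth index $l$, we obtain $T(k,j)=T(j,l)=T(i,j)$. Thus $T(f)=T(fz_{ik})$. Multiplying by $f^*$ on the left and $f$ on the right gives
$$e_it_{jk}e_i=z_{ik}t_{ij}z_{ki}.$$

Now multiply on both sides by $t_{ik}$. The left side becomes $t_{jk}t_{ik}$. The right side becomes $t_{ik}e_kt_{ij}e_kt_{ik}=t_{ij}t_{ik}$. So $t_{jk}t_{ik}=t_{ij}t_{ik}$ for all distinct $i,j,k$, which with (R4) gives (R5). ∎

Put $m=\binom{n-1}2$.

**Lemma 10.** *Suppose $S_{n-1}$ has a group presentation with $k<m$ generators and $k+\delta$ relators. Then (T) follows from $E-N+1+\delta$ relations that hold in $I_{n-1}$.*

*Proof.* **Step 1: a monoid presentation of $S_{n-1}$** (compare [3]). Adding redundant generators, assume that the given generators are $g_1,\dots,g_{m-1}$. Add a letter $g_m$, and form the Zimin words $Z_1=g_1$ and $Z_i=Z_{i-1}g_iZ_{i-1}$.

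If $Z_i$ is a unit in a monoid, then so are $Z_{i-1}$ and $g_i$. Hence the monoid $\langle g_1,\dots,g_m\mid Z_m=1\rangle$ is a group. It is free on $g_1,\dots,g_{m-1}$, since $g_m$ occurs only once in $Z_m$. We can therefore write the given relators as positive words.

This gives a monoid presentation $\langle g_1,\dots,g_m\mid\mathcal Q\rangle$ of $S_{n-1}$ with $m+\delta$ relations, one of which is $Z_m=1$.

**Step 2: a spanning tree.** Root a spanning tree of $F$ at $e_n$ as follows. For $i<n$, the parent of $t_{in}$ is $e_n$ and the parent of $e_i$ is $t_{in}$. For $i<j<n$, the parent of $t_{ij}$ is $e_i$.

Impose $p^2=p$ for every $p$, and $pqp=p$ whenever $q$ is the parent of $p$. These are $2N-1$ relations.

Let $u_p$ be the tree walk from $e_n$ to $p$, and let $v_p$ be its reverse. By induction along the tree, $v_pu_p=p$. Let $H$ be the monoid represented by the closed walks at $e_n$; its identity is $e_n$. Then $\varepsilon_p=u_pv_p$ is an idempotent of $H$, and $H$ is generated by the elements $u_pv_q$ with $p,q$ adjacent in $F$.

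The tree edges give the elements $\varepsilon_p$. The remaining $m$ edges are $\{t_{ij},e_j\}$ for $i<j<n$. Each gives two generators, both having as value the transposition $(i\,j)$ of $[n-1]$. List these pairs as $y_\ell,y'_\ell$ for $1\le\ell\le m$.

**Step 3: the remaining relations.** The values of the $y_\ell$ generate $S_{n-1}$. Choose positive words $U_\ell$ in $y_1,\dots,y_m$ such that $\gamma_\ell=y'_\ell U_\ell$ has value $g_\ell$. Choose positive words $V_\ell$ in $\gamma_1,\dots,\gamma_m$ having the same value as $y_\ell$.

Reading the empty word as $e_n$, impose:

- the $m$ relations $y_\ell=V_\ell$;
- the $m+\delta$ relations $\mathcal Q(\gamma)$, with $Z_m(\gamma)=e_n$ replaced by $\big(\prod_p\varepsilon_p\big)Z_m(\gamma)=e_n$. The product may be taken in any order.

A right invertible idempotent of a monoid is the identity. So the modified relation forces $\varepsilon_p=e_n$ for each $p$ in turn, and then $Z_m(\gamma)=e_n$.

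The $\gamma_\ell$ therefore generate a group that is a quotient of $S_{n-1}$. This group contains every $y_\ell$, hence every $y'_\ell$, so it is all of $H$. Evaluation maps $H$ onto $S_{n-1}$, so it is injective on $H$.

A walk $w$ from $p$ to $q$ satisfies $w=v_p(u_pwv_q)u_q$, and (T) follows. The number of relations used is $2N-1+2m+\delta=E-N+1+\delta$. ∎

Lemmas 9 and 10 give a presentation of $I_{n-1}$ with $L_n+\delta$ relations.

For $n\ge6$, the group $S_{n-1}$ has a presentation with 3 generators and 7 relators. This is due to Guralnick, Kantor, Kassabov and Lubotzky [9], with corrections by Huxford [11]. For $n=5$, use $S_4=\langle a,b\mid a^2,b^3,(ab)^4\rangle$. Thus $\delta\le4$ is always available.

Finally, $\operatorname{def}S_{n-1}\ge1$ for $n\ge5$, because the Schur multiplier of $S_{n-1}$ is nontrivial. This proves Theorem C. ∎

For example, $\mu(\mathcal P_5\setminus S_5)=127$ exactly.

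## 6. Proof of Theorem D

### Eight relations suffice

Relations (D1)–(D8) hold in $\mathcal P_n$. We derive (R14)–(R21) in the monoid $K$ that they define over $S_n$. Theorem E2 then completes the proof.

Conjugating (D1) by $h$ gives $e=e^4$. So $\epsilon=e^3$ is an idempotent with $\epsilon e=e\epsilon=e$ and $\epsilon^h=\epsilon$. By (D3), the same statements hold for $t$ and $\theta=t^3$.

Order the idempotents of $K$ by $f\le f'$ if $ff'=f'f=f$. Relation (D2) gives $\epsilon^c\le\epsilon$, and hence $\epsilon\ge\epsilon^c\ge\epsilon^{c^2}\ge\cdots$. Since $c$ has finite order, $\epsilon^c=\epsilon$. Similarly, (D4) gives $\theta^d=\theta$. Therefore
$$\epsilon=e\theta e,\qquad\theta=t\,e\,s\,t.\tag{5}$$

Moreover, $\epsilon$ commutes with $\langle h,c\rangle=\operatorname{Sym}\{2,\dots,n\}$, and $\theta$ commutes with $\langle h,d\rangle=\langle s\rangle\times\operatorname{Sym}\{3,\dots,n\}$. For the last equality, note that the conjugates of $h$ by powers of $d$ generate $\operatorname{Sym}\{3,\dots,n\}$.

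Multiply the first equation of (5) on both sides by $e^2$. This gives $e=\epsilon\theta\epsilon$, which commutes with $h$. So (D1) gives $e=e^2=\epsilon$, and then $e\theta e=e$.

Now work in the monoid $\theta K\theta$, whose identity is $\theta$. The element $f=\theta e\theta$ is idempotent. The elements $t$ and $\sigma=s\theta$ are units, with $t^3=\sigma^2=\theta$.

The second equation of (5) reads $tf\sigma t=\theta$. So $f$ is a unit, whence $f=\theta$ and $\sigma=t^{-2}=t$. The order of this unit divides both 2 and 3, so $t=\sigma=\theta$. This proves (R14)–(R17).

By (D5), the element $y=e\,e^s$ commutes with $s$, and $yty=e^s(ete)e^s=y$. Hence
$$ys=ytys=ytsy=yty=y,$$
which together with (D5) is (R18). Finally, (D6)–(D8) are (R19)–(R21); for the last of these we use (R16).

### Eight relations are necessary

Let $\langle X\mid R\rangle$ be a monoid presentation of $\mathcal P_n$. The *type* of a relation $u=v$ is the $S_n$-conjugacy class of the projection $\tau(\bar u)$. Note that $\tau(gz)=g\tau(z)g^{-1}$ for $g\in S_n$.

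As in [1], we track the beginning of a word. Write a non-unit word as $w=uxw'$, where $x$ is its first non-unit letter. Call $(\bar u,x)\in S_n\times X$ the *head* of $w$, and put $\lambda(w)=\tau(\bar u\bar x)$. Then
$$\tau(\bar w)\le\lambda(w)<1 .$$
In particular, $\lambda(w)=\tau(\bar w)$ when $w$ has rank $n-1$.

Suppose a step $AuB\to AvB$ in a derivation changes the head. Then $A$ is a unit and $u,v$ are non-units. The two heads are those of $Au$ and $Av$.

**Four relations of rank $n-2$.** Let $z=pq=qp$ be one of the four pairwise non-conjugate projections
$$e_1e_2,\qquad t_{12}t_{13},\qquad t_{12}t_{34},\qquad t_{12}e_3,$$
where $p,q$ are the displayed factors. Take words $w_p,w_q$ representing $p,q$. Then $\lambda(w_pw_q)=p$ and $\lambda(w_qw_p)=q$. So some step $AuB\to AvB$ in a derivation between these words changes $\lambda$.

The projection $\tau(\overline{Au})$ lies below two distinct non-identity projections, so it has rank at most $n-2$. It also lies above $z$, so it equals $z$. Thus $R$ contains a relation of each of these four types.

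**Four relations of rank $n-1$.** Let $p$ be $e_1$ or $t_{12}$, and let $C$ be its centraliser in $S_n$. Then $C$ is isomorphic to $S_{n-1}$ or $S_2\times S_{n-2}$. It is not cyclic, since $n\ge4$.

Define a graph $Y$ whose vertices are the pairs $(g,x)\in S_n\times X$ with $\tau(g\bar x)=p$. These are exactly the heads of the words representing $p$.

For each relation $u=v$ and each $g\in S_n$ with $\tau(g\bar u)=p$, add an edge from the head of $gu$ to the head of $gv$. In a derivation between words representing $p$, every change of head follows such an edge. So $Y$ is connected.

The group $C$ acts freely on the vertices and edges of $Y$ by left multiplication. Its orbits on edges correspond to the relations of the type of $p$. Since $Y\to Y/C$ is a connected regular covering, $C$ is a quotient of $\pi_1(Y/C)$. As $C$ is not cyclic, $Y/C$ has at least two edges.

So there are at least two relations of the type of $e_1$, and at least two of the type of $t_{12}$. With the four relations of rank $n-2$, this gives eight. ∎
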